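\documentclass{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,left=2.7cm,right=2.7cm,top=2.5cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hel}{\mathcal{H}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}
\begin{center}
\textbf{\textsf{Period matrices, Willmore energy and the optimisation of surface helicity}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small\noindent\textbf{Abstract:}
In [W. Gerner, arXiv:2408.00492] it is shown that surface helicity is non-trivial in positive genus, and that on a torus $\Sigma\subset\R^3$ the largest ratio $\Lambda(\Sigma)$ of helicity to energy is at least $\frac12$. Four problems about $\Lambda$ are left open there. We solve all four. We compute surface helicity and its spectrum in every genus $g\geq1$, deduce $\Lambda\geq\frac12$ with a characterisation of equality, and show that the range of $\Lambda$ on each isotopy class is exactly $[\frac12,\infty)$. We also prove that asymptotic linking numbers of field lines exist pointwise almost everywhere.

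We then determine how fast $\Lambda$ can grow. It is at most an absolute constant times the Willmore energy, whatever the genus, and at most $(\text{area}/\text{reach}^2)^{1/3}$. Both growth rates are optimal in every isotopy class of positive genus.

Finally, the best constant in the Willmore bound is at least $\pi^{-3}$ and no surface attains it. Its exact value remains open.\par}

\section{Introduction}
The helicity of a vector field $V$ on a bounded domain $U\subset\R^3$ is
\[
\Hel_{3D}(V):=\frac1{4\pi}\int_{U\times U}V(x)\cdot\Big(V(y)\times\frac{x-y}{|x-y|^3}\Big)d^3y\,d^3x .
\]
For divergence-free fields tangent to the boundary it records how the field lines link \cite{M69,A86}. It is controlled by energy and volume \cite[Theorem B]{CDG}:
\begin{equation}\label{E3D}
|\Hel_{3D}(V)|\leq\Big(\frac{3|U|}{4\pi}\Big)^{1/3}\|V\|^2_{L^2(U)}.
\end{equation}
This holds for every $V\in L^2(U,\R^3)$, by Schur's test for the kernel $(4\pi|x-y|^2)^{-1}$.

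Cantarella and Parsley \cite[Section 6.1]{CP10} extended helicity to submanifolds. For a divergence-free tangent field $v$ on a closed surface $\Sigma\subset\R^3$, Gerner \cite{G24} identified their invariant with $\Hel(v):=\Hel_c(v,v)$, where
\[
\Hel_c(v,w):=\frac1{4\pi}\int_{\Sigma\times\Sigma}v(x)\cdot\Big(w(y)\times\frac{x-y}{|x-y|^3}\Big)d\sigma(y)\,d\sigma(x).
\]
He proved that $\Hel$ vanishes identically only in genus zero, and that it is the integral of an $L^1$-limit of normalised linking numbers \cite[Theorems 2.5 and 2.6]{G24}. He then studied the scale invariant quantity
\[
\Lambda(\Sigma):=\max_{v\neq0,\ \dv_\Sigma v=0}\frac{|\Hel(v)|}{\|v\|^2_{L^2(\Sigma)}}
\]
and showed that $\Lambda\geq\frac12$ on tori, with equality for axisymmetric ones \cite[Theorem 2.27 and Corollary 2.29]{G24}. The following questions are posed in \cite[Section 2.4]{G24}.\footnote{All references to \cite{G24} are to the arXiv text. We know of no earlier solution. The bibliography of \cite{G26} lists a paper by Gerner entitled \emph{Properties of surface helicity and its optimisation}, which we have not been able to consult.}
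\begin{enumerate}
\item[(i)] Is $\Lambda$ bounded on the set of tori?
\item[(ii)] If it is, does some torus maximise it?
\item[(iii)] What happens to (i) and (ii) in arbitrary genus?
\item[(iv)] Does $\Lambda\geq\frac12$ hold in every genus $g\geq1$?
\end{enumerate}
We show that the answer to (iv) is yes, and that in no positive genus is there an upper bound or a maximiser. So (\ref{E3D}) has no analogue in terms of area alone. Our main inequality is a substitute for it: $|\Hel(v)|\leq C\,\W(\Sigma)\|v\|^2_{L^2(\Sigma)}$, where $\W$ is the Willmore energy and $C$ is an absolute constant.

\medskip\noindent
\textbf{Outline of the paper:} Section \ref{S21} expresses helicity and asymptotic linking through homology. Section \ref{S22} gives the spectrum and answers (i)--(iv). The upper bounds and their optimality are stated in Section \ref{S23}, and the best constant is discussed in Section \ref{S24}. Section \ref{S3} contains the proofs. Appendix \ref{SA} proves the form of Garsia's embedding theorem that we need.

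\section{Main results}
\textbf{Notation:} A \emph{surface} is a closed, connected, embedded $C^{1,1}$-surface $\Sigma\subset\R^3$. It has genus $g$ and area $|\Sigma|$, bounds a bounded domain $\Omega$, and is oriented by the outward unit normal $\N$. As in \cite{G24}, $L^2\V(\Sigma)$ is the space of square integrable tangent fields, a subscript $0$ means weakly divergence-free, and $\Hel(\Sigma)$ is the space of harmonic fields. Harmonic fields are continuous, and their periods identify $\Hel(\Sigma)$ with $H^1(\Sigma;\R)$. The orthogonal complement of $\Hel(\Sigma)$ in $L^2\V_0(\Sigma)$ consists of the co-exact fields $\nabla_\Sigma f\times\N$.

The \emph{Willmore energy} is $\W(\Sigma):=\frac14\int_\Sigma|\vec H|^2d\sigma$, where $\vec H$ is the trace of the vector-valued second fundamental form. The \emph{reach} $r=r(\Sigma)>0$ is the largest number such that
\begin{equation}\label{Ereach}
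|(x-y)\cdot\N(x)|\leq\frac{|x-y|^2}{2r}\quad\text{for all }x,y\in\Sigma,
\end{equation}
see \cite[Theorem 4.18]{F59}. The principal curvatures satisfy $|\kappa_i|\leq1/r$ a.e. The map $(x,s)\mapsto\Psi_s(x):=x+s\N(x)$ is a locally bi-Lipschitz embedding of $\Sigma\times(-r,r)$, with Jacobian $J_s=(1+s\kappa_1)(1+s\kappa_2)$. We put $\Sigma_s:=\Psi_s(\Sigma)$.

\subsection{Surface helicity in arbitrary genus}\label{S21}
We use two classical notions, the first of which is due to Schwartzman \cite{S57}.

\begin{defn}[Asymptotic cycle and Seifert form]
The \emph{asymptotic cycle} $[v]\in H_1(\Sigma;\R)$ of $v\in L^2\V_0(\Sigma)$ is determined by $\int_{[v]}\gamma=\int_\Sigma v\cdot\gamma\,d\sigma$ for all $\gamma\in\Hel(\Sigma)$. The \emph{Seifert form} on $H_1(\Sigma;\R)$ is $\ell(c,c'):=\lk(\Psi_sc,\Psi_{s'}c')$, for any $-r<s'<s<r$.
\end{defn}

The difference $\ell(c,c')-\ell(c',c)$ is the intersection number of $c$ and $c'$. By the Mayer--Vietoris sequence, $H_1(\Sigma;\Z)=L_p\oplus L_t$, where the poloidal classes $L_p$ bound in $\overline\Omega$ and the toroidal classes $L_t$ bound in $\R^3\setminus\Omega$. We have $\ell(c,c')=0$ if $c\in L_t$ or $c'\in L_p$. Hence both summands are isotropic, and on $L_p\times L_t$ the form $\ell$ is the unimodular intersection pairing. We fix bases $a_1,\dots,a_g$ of $L_p$ and $b_1,\dots,b_g$ of $L_t$ with $\ell(a_i,b_j)=\delta_{ij}$, compare \cite[Appendix B]{CP10}. Together they form a symplectic basis, which we call \emph{adapted}. Writing $c=\sum_j(P_j(c)a_j+Q_j(c)b_j)$, we get
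\begin{equation}\label{Eell}
\ell(c,c')=P(c)\cdot Q(c').
\end{equation}
We abbreviate $P(v):=P([v])$ and $Q(v):=Q([v])$.

\begin{thm}[Formula for surface helicity]\label{TFormula}
For every surface $\Sigma$ and all $v,w\in L^2\V_0(\Sigma)$,
\[
\Hel_c(v,w)=\tfrac12\big(P(v)\cdot Q(w)+P(w)\cdot Q(v)\big),\qquad \Hel(v)=\sum_{j=1}^gP_j(v)Q_j(v).
\]
In particular, helicity has signature $(g,g)$ on $\Hel(\Sigma)$, and $\Hel_c(v,\cdot)$ vanishes on $L^2\V_0(\Sigma)$ if and only if $v$ is co-exact.
\end{thm}

This sharpens \cite[Theorem 2.5]{G24} and extends \cite[Theorem 2.14]{G24}, which treats boundaries of solid tori. Sums of products of periods are familiar from the helicity of multiply connected domains \cite{CP10,MV19}.

Now let $v\in C^{0,1}\V_0(\Sigma)$ and $0<\tau<r$. Let $c_{x,T}$ be the loop which follows the field line of $x$ for time $T$ and returns along an arc in $\Sigma$, of length bounded independently of $x$ and $T$. Move this arc to $\Sigma_{\pm\tau}$ by $\Psi_{\pm\tau}$ and reattach it by two normal segments. This gives the loops $\sigma^{\pm\tau}_{x,T}$ of \cite[Theorem 2.6]{G24}. That theorem yields pointwise limits along subsequences only. In fact no subsequence is needed.

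\begin{thm}[Pointwise asymptotic linking]\label{TLink}
The limits $\hat p(x):=\lim_{T\to\infty}P(c_{x,T})/T$ and $\hat q(x):=\lim_{T\to\infty}Q(c_{x,T})/T$ exist for a.e.\ $x\in\Sigma$. For a.e.\ $(x,y)\in\Sigma\times\Sigma$,
\[
\lim_{T,S\to\infty}\frac{\lk(\sigma^{\tau}_{x,T},\sigma^{-\tau}_{y,S})}{TS}=\hat p(x)\cdot\hat q(y).
\]
The quotients are uniformly bounded for $T,S\geq1$, and the limit has integral $\Hel(v)$.
\end{thm}

\subsection{Surface helicity optimisation}\label{S22}
The induced metric makes $\Sigma$ a Riemann surface. For $g\geq1$, let $\omega_1,\dots,\omega_g$ be the holomorphic $1$-forms with $\int_{a_k}\omega_j=\delta_{jk}$. The period matrix $X+iY:=(\int_{b_k}\omega_j)$ is symmetric and $Y$ is positive definite, so $Y^{-1}X$ has real eigenvalues. We write them as $\cot\vartheta_1,\dots,\cot\vartheta_g$ with $\vartheta_j\in(0,\pi)$ and set
\[
\vartheta(\Sigma):=\min_j\min\{\vartheta_j,\pi-\vartheta_j\}\in(0,\tfrac\pi2].
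\]

\begin{thm}[Spectrum and optimal lower bound]\label{TSpec}
Let $g\geq1$. The non-zero eigenvalues of $\Hel_c$ on $L^2\V_0(\Sigma)$, with multiplicity, are
\[
\tfrac12\tan\tfrac{\vartheta_j}2\quad\text{and}\quad-\tfrac12\cot\tfrac{\vartheta_j}2,\qquad j=1,\dots,g.
\]
Consequently
\[
\Lambda(\Sigma)=\frac12\cot\frac{\vartheta(\Sigma)}2\geq\frac12,
\]
and the following are equivalent:
\begin{enumerate}
\item[(a)] $\Lambda(\Sigma)=\frac12$;
\item[(b)] $X=0$;
\item[(c)] some anticonformal automorphism of $\Sigma$ acts on homology by $(P,Q)\mapsto\pm(-P,Q)$.
\end{enumerate}
Moreover, $\Lambda$ is invariant under M\"obius transformations whose pole is not on $\Sigma$.
\end{thm}

For tori the two eigenvalues were found, in a different form, in \cite[Appendix C]{G24}.

\begin{thm}[The range of $\Lambda$]\label{TRange}
Let $\Sigma$ be a smooth surface of genus $g\geq1$. The set of values of $\Lambda$ on the smooth surfaces isotopic to $\Sigma$ is exactly $[\frac12,\infty)$.
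\end{thm}

These two theorems settle (i)--(iv). They also show that knotting is no obstruction to being a global minimiser.

\subsection{Upper bounds of optimal order}\label{S23}
Since $\Lambda$ is M\"obius invariant, it is natural to compare it with the Willmore energy, which has the same invariance.

\begin{thm}[Upper bounds]\label{TUpper}
\begin{enumerate}
\item[(a)] There is an absolute constant $C$ such that, for every surface $\Sigma$ and all $v,w\in L^2\V(\Sigma)$,
\[
|\Hel_c(v,w)|\leq C\,\W(\Sigma)\,\|v\|_{L^2(\Sigma)}\|w\|_{L^2(\Sigma)}.
\]
In particular $\Lambda(\Sigma)\leq C\,\W(\Sigma)$.
\item[(b)] Every surface satisfies $\Lambda(\Sigma)\leq\big(|\Sigma|/r(\Sigma)^2\big)^{1/3}$.
\end{enumerate}
\end{thm}

Part (a) comes from a bound on the Riesz transform of $\Sigma$ that is linear in $\W(\Sigma)$. We obtain it from Simon's monotonicity argument \cite{S93}, a first variation identity, and the $T1$ theorem of Nazarov, Treil and Volberg \cite{NTV}. General flatness criteria for the boundedness of such operators can be found in \cite{GS19}. Part (b) is deduced from (\ref{E3D}).

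\begin{thm}[Optimality of the growth rates]\label{TSharp}
Let $\Sigma$ be a smooth surface of genus $g\geq1$. There are a smooth, compactly supported flow $\Phi_t$ on $\R^3$ and a constant $C=C(\Sigma)$ such that the surfaces $\Sigma^t:=\Phi_t(\Sigma)$ satisfy, for all $t\geq1$,
\[
\Lambda(\Sigma^t)\geq\frac tC,\qquad \W(\Sigma^t)\leq Ct,\qquad|\Sigma^t|\leq Ct,\qquad r(\Sigma^t)\geq\frac1{Ct}.
\]
\end{thm}

Thus $\Lambda$, $\W$ and $(\text{area}/\text{reach}^2)^{1/3}$ are all comparable to $t$ along this family. Neither growth rate in Theorem \ref{TUpper} can be lowered, even among unknotted tori.

\subsection{The best constant}\label{S24}
Let $C_*:=\sup_\Sigma\Lambda(\Sigma)/\W(\Sigma)$, the supremum being over all surfaces. It is finite by Theorem \ref{TUpper}.

\begin{thm}[Non-existence of maximisers]\label{TStack}
Let $\Sigma$ have genus $g\geq1$, and let $n\geq2$ and $\epsilon>0$. There is a smooth surface $\Sigma'$ of genus $ng$ with
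\[
\W(\Sigma')\leq n\W(\Sigma)+\epsilon,\qquad\Lambda(\Sigma')\geq\frac12\cot\frac{\vartheta(\Sigma)}{2n}-\epsilon .
\]
Consequently no surface attains $C_*$, and
\[
\frac1{C_*}=\inf_{g(\Sigma)\geq1}\vartheta(\Sigma)\W(\Sigma)\leq\pi^3 .
\]
\end{thm}

\noindent\textbf{Open Problem:} Is $C_*=\pi^{-3}$, that is, does $\vartheta(\Sigma)\W(\Sigma)\geq\pi^3$ always hold? We have been unable to prove or disprove this, and our proof gives no numerical upper bound for $C_*$. As $\vartheta\leq\frac\pi2$, a positive answer would strengthen the inequality $\W\geq2\pi^2$ of Marques and Neves \cite{MN14} for embedded surfaces of positive genus.

\section{Proofs of main results}\label{S3}
\subsection{Proof of Theorem \ref{TFormula}}
For $v,w\in L^2\V_0(\Sigma)$ and distinct $s,s'\in(-r,r)$ put
\[
I_{s,s'}(v,w):=\frac1{4\pi}\int_{\Sigma\times\Sigma}\frac{\det\big(d\Psi_s(v(x)),\,d\Psi_{s'}(w(y)),\,\Psi_s(x)-\Psi_{s'}(y)\big)}{|\Psi_s(x)-\Psi_{s'}(y)|^3}\,d\sigma(y)\,d\sigma(x).
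\]

\begin{lem}\label{LLink}
$I_{s,s'}(v,w)$ equals $\ell([v],[w])$ if $s>s'$, and $\ell([w],[v])$ if $s<s'$.
\end{lem}

\begin{proof}
Let $Z$ be smooth and curl-free on an open set, and let $F$ be a Lipschitz map from $\Sigma$ into this set. The pullback of $Z$ by $F$ is locally the differential of a Lipschitz function. Subtracting the harmonic field with the same periods leaves the gradient of a Lipschitz function on $\Sigma$, which is orthogonal to $v$. Hence
\begin{equation}\label{Epair}
\int_\Sigma(Z\circ F)\cdot dF(v)\,d\sigma=\int_{F_*[v]}Z .
\end{equation}
For $p\notin\Sigma_{s'}$ let $A(p):=\frac1{4\pi}\int_\Sigma|p-\Psi_{s'}(y)|^{-1}d\Psi_{s'}(w(y))\,d\sigma(y)$. Then $\Delta A=0$, and $\dv A=0$ because $w$ is divergence-free. So $B:=\operatorname{curl}A$ is curl-free off $\Sigma_{s'}$, and (\ref{Epair}) gives $I_{s,s'}(v,w)=\int_{\Psi_s[v]}B$.

Let $c$ be a Lipschitz loop disjoint from $\Sigma_{s'}$ and let $B_c$ be its Biot--Savart field. By Fubini's theorem, (\ref{Epair}) and the Gauss linking formula,
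\[
\int_cB=\int_\Sigma(B_c\circ\Psi_{s'})\cdot d\Psi_{s'}(w)\,d\sigma=\int_{\Psi_{s'}[w]}B_c=\lk(c,\Psi_{s'}[w]).
\]
Thus $I_{s,s'}(v,w)=\lk(\Psi_s[v],\Psi_{s'}[w])$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TFormula}]
By Lemma \ref{LLink} and (\ref{Eell}), the formula follows once we show that $\frac12(I_{s,0}+I_{-s,0})(v,w)\to\Hel_c(v,w)$ as $s\searrow0$. Here constants depend on $\Sigma$. Write $z=x-y$, $n=\N(x)$, $v=v(x)$ and $w=w(y)$. The components of $v$, $w$ and $z$ along $n$ are $0$, $O(|w||z|)$ and $O(|z|^2)$, so
\begin{equation}\label{Edet}
|\det(v,w,z)|\leq C|v||w||z|^2 .
\end{equation}
Let $d_\pm:=|z\pm sn|$ and $d:=(|z|^2+s^2)^{1/2}$, with $0<s\leq r/2$. By (\ref{Ereach}) we have $|d_\pm^2-d^2|\leq s|z|^2/r$. Hence $d_\pm^2\geq d^2/2$ and $|d_+^{-3}-d_-^{-3}|\leq Cs|z|^2d^{-5}$. The integrand of $4\pi I_{\pm s,0}$ is
\[
\frac{\det(v,w,z)}{d_\pm^3}\pm\frac{s\det(v,w,n)}{d_\pm^3}\pm\frac{s\det(d\N(v),w,z\pm sn)}{d_\pm^3}.
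\]
Average over the two signs. The first term is at most $C|v||w|/|z|$ in modulus and tends to $\det(v,w,z)/|z|^3$. The other two are at most $C|v||w|(s^2|z|^2d^{-5}+sd^{-2})$, which is at most $C|v||w|/|z|$ and tends to zero for $z\neq0$. The function $|v(x)||w(y)|/|x-y|$ is integrable by Schur's test, so dominated convergence applies.

The last assertions hold because $v\mapsto[v]$ maps $\Hel(\Sigma)$ isomorphically onto $H_1(\Sigma;\R)$ and has the co-exact fields as its kernel.
\end{proof}

\subsection{Proof of Theorem \ref{TLink}}
\begin{proof}
Field lines have zero area, so almost every pair $(x,y)$ lies on distinct field lines. For such a pair the loops $\sigma^\tau_{x,T}$ and $\sigma^{-\tau}_{y,S}$ are disjoint. In the collar coordinate $s$ they lie in $\{s\geq0\}$ and $\{s\leq0\}$ respectively. The homotopies $s\mapsto(1-u)s\pm u\tau$, $0\leq u\leq1$, keep them disjoint and end at $\Psi_\tau c_{x,T}$ and $\Psi_{-\tau}c_{y,S}$. Therefore
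\begin{equation}\label{Elk}
\lk(\sigma^\tau_{x,T},\sigma^{-\tau}_{y,S})=P(c_{x,T})\cdot Q(c_{y,S}).
\end{equation}
Let $\gamma_j\in\Hel(\Sigma)$ have periods $\int_c\gamma_j=P_j(c)$, and let $\psi_t$ be the area-preserving flow of $v$. Then $P_j(c_{x,T})=\int_0^T(v\cdot\gamma_j)(\psi_t(x))\,dt+O(1)$, uniformly in $x$ and $T$. So $P(c_{x,T})/T$ is bounded for $T\geq1$. By Birkhoff's theorem it converges a.e., and $\int_\Sigma\hat p\,d\sigma=P(v)$. The same holds for $Q$. The claims now follow from (\ref{Elk}) and Theorem \ref{TFormula}.
\end{proof}

\subsection{Proof of Theorem \ref{TSpec}}
For $c\in H_1(\Sigma;\R)$ let $\|c\|$ be the least $L^2$-norm of a field $v\in L^2\V_0(\Sigma)$ with $[v]=c$. The minimum is attained by the harmonic field in the class. Theorem \ref{TFormula} gives
\begin{equation}\label{ELambda}
\Lambda(\Sigma)=\max_{c\neq0}\frac{|\ell(c,c)|}{\|c\|^2}.
\end{equation}
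Contraction with the area form identifies the fields of class $c$ isometrically with the closed $1$-forms in the Poincar\'e dual class. Hence a diffeomorphism with dilatation at most $K$ changes $\|c\|^2$ by a factor of at most $K$. Since $\ell$ is invariant under isotopy, $\Lambda$ is continuous along smooth isotopies.

\begin{proof}[Proof of Theorem \ref{TSpec}]
The forms $\operatorname{Re}\omega_j$ and $\operatorname{Im}\omega_j$ correspond to a basis of $\Hel(\Sigma)$. By Riemann's bilinear relations its Gram matrix is $\operatorname{diag}(Y,Y)$. The inner products of a field of class $c=(P,Q)$ with this basis are the periods over $c$, namely $P+XQ$ and $YQ$. So
\begin{equation}\label{EHodge}
\|c\|^2=(P+XQ)\cdot Y^{-1}(P+XQ)+Q\cdot YQ .
\end{equation}
Put $\xi:=Y^{-1/2}(P+XQ)$, $\eta:=Y^{1/2}Q$ and $M:=Y^{-1/2}XY^{-1/2}$. Then
\begin{equation}\label{Exieta}
\|c\|^2=|\xi|^2+|\eta|^2,\qquad\ell(c,c')=(\xi-M\eta)\cdot\eta' .
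\end{equation}
The symmetric matrix $M$ has eigenvalues $\cot\vartheta_j$. In an orthonormal eigenbasis of $M$, the form $\Hel_c$ on $\Hel(\Sigma)$ splits into the blocks
\[
\begin{pmatrix}0&\frac12\\ \frac12&-\cot\vartheta_j\end{pmatrix}.
\]
Their eigenvalues are $\frac12(-\cot\vartheta_j\pm1/\sin\vartheta_j)$, as claimed. This gives the formula for $\Lambda$ and the equivalence of (a) and (b).

If (c) holds, then (\ref{EHodge}) is invariant under $P\mapsto-P$, so $X=0$. Conversely, if $X=0$, then $z\mapsto-\bar z$ preserves the lattice $\Z^g+iY\Z^g$ and acts on it by $(P,Q)\mapsto(-P,Q)$. This reverses the intersection form, so it defines an isomorphism between the polarised Jacobians of $\Sigma$ and of the conjugate Riemann surface. By the strong Torelli theorem \cite[Theorem 12.1]{Mi86}, such an isomorphism is induced, up to sign, by an isomorphism of the Riemann surfaces. (For $g=1$ the surface is its own Jacobian.) This is (c).

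Finally, a M\"obius transformation is a conformal diffeomorphism of $S^3$. It preserves both $\|c\|$ and $|\ell(c,c)|$ in (\ref{ELambda}).
\end{proof}

\subsection{Proof of Theorem \ref{TRange}}
We use Theorem \ref{TSharp}, whose proof does not depend on this subsection.

\begin{proof}
Let $\Sigma_*:=\{x_3^2=f(x_1,x_2)\}$, where $f$ is smooth, $0$ is a regular value, and $\{f\geq0\}$ is a closed disc with $g$ holes. The reflection in $\{x_3=0\}$ preserves $L_p$ and $L_t$. The enclosed body retracts onto $\{f\geq0\}$, so the reflection acts trivially on its first homology, and hence on $L_t$. It reverses the intersection form, so it acts by $-1$ on $L_p$. By Theorem \ref{TSpec}, $\Sigma_*$ has $X=0$.

Every element of $\operatorname{Sp}(2g,\Z)$ is induced by a diffeomorphism \cite[Theorem 6.4]{FM}. So some orientation-preserving diffeomorphism $\Sigma\to\Sigma_*$ maps an adapted basis to an adapted basis. Pull back the conformal structure of $\Sigma_*$ by it and apply Lemma \ref{LGarsia}. Isotopies preserve adapted bases, and the period matrix depends only on the point in Teichm\"uller space. We thus obtain a smooth surface $\Sigma'$ isotopic to $\Sigma$ with $X=0$, that is, with $\Lambda(\Sigma')=\frac12$.

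Now apply Theorem \ref{TSharp} to $\Sigma'$. The continuous function $t\mapsto\Lambda(\Phi_t(\Sigma'))$ equals $\frac12$ at $t=0$ and tends to infinity, so it takes every value in $[\frac12,\infty)$. Smaller values are excluded by Theorem \ref{TSpec}.
\end{proof}

\subsection{Proof of Theorem \ref{TUpper}}
We need the following case of the non-homogeneous $T1$ theorem \cite{NTV}. For the formulation with balls, see the main theorem of \cite{HM12}. The weak boundedness hypothesis made there is automatic for antisymmetric kernels.

\begin{thm}[Nazarov--Treil--Volberg]\label{TT1}
Let $\mu$ be a finite Borel measure on $\R^3$ with $\mu(B(x,R))\leq R^2$ for all $x$ and $R$. Let $k$ be a bounded antisymmetric $C^1$-kernel with $|k(x,y)|\leq A|x-y|^{-2}$ and $|\nabla k(x,y)|\leq A|x-y|^{-3}$, and let $Tf(x):=\int k(x,y)f(y)\,d\mu(y)$. Suppose that for every ball $B$ there is $c_B\in\R$ with $\int_B|T1-c_B|^2d\mu\leq A^2\mu(2B)$. Then the norm of $T$ on $L^2(\mu)$ is bounded in terms of $A$ alone.
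\end{thm}

\begin{proof}[Proof of Theorem \ref{TUpper}(a)]
Write $\W=\W(\Sigma)$. In Steps 1--3 all constants $C$ are absolute. Fix $\epsilon>0$ and a unit vector $e$. For $x\in\R^3$ and $y\in\Sigma$ put
\[
z:=y-x,\qquad\varrho:=(|z|^2+\epsilon^2)^{1/2},\qquad\nu:=\big((z\cdot\N(y))^2+\epsilon^2\big)^{1/2}.
\]
The part $z^\parallel$ of $z$ tangent at $y$ satisfies $|z^\parallel|^2=\varrho^2-\nu^2$. We apply the first variation formula $\int_\Sigma\dv_\Sigma Z\,d\sigma=-\int_\Sigma\vec H\cdot Z\,d\sigma$, in the variable $y$, to two vector fields.

\medskip\noindent\underline{Step 1:} Area growth. We have $\dv_\Sigma(z/\varrho^2)=2\nu^2/\varrho^4$. Since $\vec H$ is normal,
\[
2\int_\Sigma\frac{\nu^2}{\varrho^4}d\sigma\leq\int_\Sigma|\vec H|\frac{\nu}{\varrho^2}d\sigma\leq2\W^{1/2}\Big(\int_\Sigma\frac{\nu^2}{\varrho^4}d\sigma\Big)^{1/2}.
\]
On $B(x,\epsilon)$ we have $\nu^2/\varrho^4\geq1/(4\epsilon^2)$. Therefore, for all $x\in\R^3$ and $\epsilon,R>0$,
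\begin{equation}\label{Emono}
\int_\Sigma\frac{\nu^2}{\varrho^4}d\sigma(y)\leq\W,\qquad\sigma(B(x,R))\leq4\W R^2 .
\end{equation}

\noindent\underline{Step 2:} The Riesz transform of the constant function. Consider the regularised Stokeslet
\[
Z(z):=\frac e\varrho+\frac{(z\cdot e)z}{\varrho^3},\qquad|Z|\leq\frac2{|z|},\qquad|\nabla Z|\leq\frac C{|z|^2}.
\]
Its tangential divergence is
\[
\dv_\Sigma Z=-\frac{z^\parallel\cdot e}{\varrho^3}+\frac{z^\parallel\cdot e+2z\cdot e}{\varrho^3}-\frac{3(z\cdot e)|z^\parallel|^2}{\varrho^5}=-\frac{z\cdot e}{\varrho^3}+\frac{3(z\cdot e)\nu^2}{\varrho^5}.
\]
Hence
\begin{equation}\label{ET1}
\int_\Sigma\frac{z\cdot e}{\varrho^3}d\sigma(y)=b(x)+3\int_\Sigma\frac{z\cdot e}\varrho\,\frac{\nu^2}{\varrho^4}d\sigma(y),\qquad b(x):=\int_\Sigma\vec H(y)\cdot Z(y-x)\,d\sigma(y).
\end{equation}
By (\ref{Emono}), the term added to $b(x)$ has modulus at most $3\W$.

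\medskip\noindent\underline{Step 3:} Mean oscillation of $b$. Let $B=B(x_0,R)$, and split $b=b_1+b_2$ according to whether $y\in2B$ or $y\notin2B$. By (\ref{Emono}), for every $x$ and $\delta>0$,
\[
\int_{2B}\frac{d\sigma(y)}{|x-y|}\leq C\W\delta+\frac{\sigma(2B)}\delta .
\]
Optimising in $\delta$ bounds this by $C(\W\sigma(2B))^{1/2}$. Schur's test then gives
\[
\int_B|b_1|^2d\sigma\leq C\W\sigma(2B)\int_\Sigma|\vec H|^2d\sigma\leq C\W^2\sigma(2B).
\]
For $x\in B$, the Cauchy--Schwarz inequality and (\ref{Emono}) on dyadic annuli give
\[
|b_2(x)-b_2(x_0)|\leq CR\int_{\Sigma\setminus2B}\frac{|\vec H(y)|}{|y-x_0|^2}d\sigma(y)\leq CR\,\W^{1/2}\Big(\int_{\Sigma\setminus2B}\frac{d\sigma(y)}{|y-x_0|^4}\Big)^{1/2}\leq C\W .
\]

\noindent\underline{Step 4:} Conclusion. Take $\mu:=\sigma/(4\W)$, $k(x,y):=(z\cdot e)/\varrho^3$ and $c_B:=b_2(x_0)/(4\W)$. By (\ref{Emono}), (\ref{ET1}) and Step 3, Theorem \ref{TT1} applies with an absolute constant $A$. So the operator $f\mapsto\int_\Sigma k(\cdot,y)f(y)\,d\sigma(y)$ has norm at most $C\W$ on $L^2(\Sigma)$, with $C$ absolute. Expanding the determinant in Cartesian components, we find
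\[
\Big|\int_{\Sigma\times\Sigma}\frac{\det(v(x),w(y),x-y)}{(|x-y|^2+\epsilon^2)^{3/2}}d\sigma(y)\,d\sigma(x)\Big|\leq C\W\|v\|_{L^2(\Sigma)}\|w\|_{L^2(\Sigma)}.
\]
The estimate (\ref{Edet}) holds for all tangent fields, so we may let $\epsilon\searrow0$ by dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TUpper}(b)]
We may assume $g\geq1$. Let $U:=\bigcup_{|s|<r/2}\Sigma_s$. By the Gauss--Bonnet theorem, $|U|=r|\Sigma|+\frac{r^3}{12}\int_\Sigma\kappa_1\kappa_2\,d\sigma\leq r|\Sigma|$. Put
\[
L:=4\ln\tfrac32-1,\qquad\beta(s):=\frac1{Lr}\,\frac{r-|s|}{r+|s|},\qquad\text{so that}\quad\int_{-r/2}^{r/2}\beta\,ds=1 .
\]
Given $v\in L^2\V_0(\Sigma)$, define $V$ on $U$ by $V\circ\Psi_s:=\beta(s)\,d\Psi_s(v)/J_s$. By Lemma \ref{LLink} and Theorem \ref{TFormula},
\[
\Hel_{3D}(V)=\iint\beta(s)\beta(s')I_{s,s'}(v,v)\,ds\,ds'=\Hel(v).
\]
Further, $|d\Psi_s(v)|^2/J_s\leq\frac{r+|s|}{r-|s|}|v|^2$, so $\|V\|^2_{L^2(U)}\leq\|v\|^2_{L^2(\Sigma)}/(Lr)$. Now (\ref{E3D}) yields
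\[
\Lambda(\Sigma)\leq\frac1L\Big(\frac3{4\pi}\Big)^{1/3}\Big(\frac{|\Sigma|}{r^2}\Big)^{1/3},
\]
and $(3/(4\pi))^{1/3}<0.621<L$.
\end{proof}

\subsection{Proof of Theorem \ref{TSharp}}
The idea is to roll the surface up around a curve that links its parallel copies.

\begin{proof}
\underline{Step 1:} The flow. The class $a_1+b_1$ is primitive, so it contains a smooth simple closed curve $c$ \cite[Proposition 6.2]{FM}. By (\ref{Eell}), $\ell(c,c)=1$. Identify a closed tubular neighbourhood $U$ of $c$ in $\R^3$ with the product of $S^1$ and a disc of radius $3$. We use the coordinate $u\in S^1$ and polar coordinates $(\rho,\varphi)$, chosen so that $\Sigma\cap U=\{\rho\sin\varphi=0\}$.

Let $\chi$ be smooth and non-increasing, with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,3]$, and with $\chi'$ monotone on $[1,\frac32]$ and on $[\frac32,2]$. Put $\Phi_t(u,\rho,\varphi):=(u,\rho,\varphi+t\chi(\rho))$, and extend by the identity outside $U$. From now on $t\geq1$, and constants do not depend on $t$. Let
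\[
m(\rho):=1+t|\chi'(\rho)|,\qquad\text{so that}\quad1\leq m\leq Ct,\quad|m'|=t|\chi''|\leq Ct .
\]
Outside the shell $\{1\leq\rho\leq2\}$, the area and the curvature of $\Sigma^t$ are bounded. Inside it, $\Sigma^t$ consists of two annuli on which $F:=\varphi-t\chi(\rho)$ is constant. They are parametrised by $(u,\rho)$, and their metrics are uniformly comparable to $du^2+m^2d\rho^2$. In particular $|\Sigma^t|\leq Ct$.

\medskip\noindent\underline{Step 2:} Helicity. Let $v:=\nabla_{\Sigma^t}\chi(\rho)\times\N$ on one of the two annuli and $v:=0$ elsewhere. This field is smooth and divergence-free, and $[v]=\pm[\Phi_t(c)]$ by Stokes' theorem. So $\Hel(v)=1$ by Theorem \ref{TFormula}, while
\[
\|v\|^2_{L^2(\Sigma^t)}\leq C\int_1^2\frac{\chi'^2}m\,d\rho\leq\frac Ct\int_1^2|\chi'|\,d\rho=\frac Ct .
\]
Hence $\Lambda(\Sigma^t)\geq t/C$.

\medskip\noindent\underline{Step 3:} Willmore energy. In the shell, $|\nabla F|\geq m/C$. A unit tangent vector $\zeta$ satisfies $d\varphi(\zeta)=t\chi'd\rho(\zeta)$, so $|d\rho(\zeta)|\leq C/m$. Also $\nabla^2F=\nabla^2\varphi-t\chi'\nabla^2\rho-t\chi''d\rho\otimes d\rho$. The normal curvatures $|\nabla^2F(\zeta,\zeta)|/|\nabla F|$ are therefore at most $C(1+|m'|m^{-3})$, and
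\[
\W(\Sigma^t)\leq C+C\int_1^2\Big(m+\frac{m'^2}{m^5}\Big)d\rho\leq Ct+Ct\int_1^2\frac{|m'|}{m^5}d\rho\leq Ct .
\]
The last integral is at most $\frac12$, because $m\geq1$ is monotone on each half of $[1,2]$.

\medskip\noindent\underline{Step 4:} Reach. We must show $|(y-x)\cdot\N(x)|\leq Ct|x-y|^2$ for $x,y\in\Sigma^t$. Fix a small $\delta>0$. The claim is trivial if $|x-y|\geq\delta/t$, so assume the contrary. If $x\notin\{\rho\leq\frac52\}$, both points lie in the part of $\Sigma$ that is not moved, and (\ref{Ereach}) for $\Sigma$ applies.

Otherwise the segment from $x$ to $y$ lies in $U$, and $m\leq Cm(x)$ along it. The set $\Sigma^t\cap U$ is the zero set of the smooth function $f:=\rho\sin(\varphi-t\chi(\rho))$. We have $|\nabla f(x)|\geq m(x)/C$, and $|\nabla^2f|\leq C(m^2+t)\leq Ctm$ on $U$. Taylor's formula gives $|\nabla f(x)\cdot(y-x)|\leq Ct\,m(x)|x-y|^2$. Dividing by $|\nabla f(x)|$ completes the proof.
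\end{proof}

\subsection{Proof of Theorem \ref{TStack}}
We stack $n$ copies of $\Sigma$ and let the direction of the field turn from each sheet to the next. Joining nearby sheets by catenoidal necks is a standard device for the Willmore energy, compare \cite{KP86}.

\begin{proof}
\underline{Step 1:} The homology classes. Let $\vartheta:=\vartheta(\Sigma)$. A reflection reverses the sign of helicity, so by Theorem \ref{TSpec} we may assume that $\cot\vartheta$ is an eigenvalue of $M$. Let $e$ be a unit eigenvector. Put $h:=\vartheta/n$ and $\psi_k:=(k-\frac12)h$ for $k=1,\dots,n$. Let $c_k$ be the class with coordinates $(\xi,\eta)=(-\sin\psi_k\,e,\cos\psi_k\,e)$. By (\ref{Exieta}),
\[
\|c_k\|=1,\qquad\ell(c_k,c_l)=-\frac{\cos(\vartheta-\psi_k)\cos\psi_l}{\sin\vartheta}.
\]
From $\sum_{l\leq k}\cos\psi_l=\sin(kh)/(2\sin\frac h2)$ and $\vartheta-\psi_l=\psi_{n+1-l}$ we get
\begin{align*}
\sum_{l<k}\cos\psi_l+\tfrac12\cos\psi_k&=\tfrac12\cot\tfrac h2\,\sin\psi_k,\\
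\sum_{l>k}\cos(\vartheta-\psi_l)+\tfrac12\cos(\vartheta-\psi_k)&=\tfrac12\cot\tfrac h2\,\sin(\vartheta-\psi_k).
\end{align*}
Multiply the first line by $\cos(\vartheta-\psi_k)$ and the second by $\cos\psi_k$. The right-hand sides then add up to $\frac12\cot\frac h2\sin\vartheta$. Summing over $k$ gives
\begin{equation}\label{Esum}
\sum_{k,l=1}^n\ell(c_{\max(k,l)},c_{\min(k,l)})=-\frac n2\cot\frac\vartheta{2n}.
\end{equation}

\noindent\underline{Step 2:} Preparing the surface. Approximating in $C^1\cap W^{2,2}$, we make $\Sigma$ smooth. Near some point it is the graph of a function that vanishes to second order. Multiply this function by a rescaled cut-off which is $0$ within distance $\delta$ of the point and $1$ beyond distance $2\delta$. This creates a flat disc and keeps the curvature bounded as $\delta\to0$. Both operations preserve $\ell$, and they change $\W$ and the $\|c_k\|$ arbitrarily little.

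Near the centre of the flat disc, the harmonic field of class $c_k$ is $\nabla_\Sigma f_k\times\N$, with $f_k$ vanishing at the centre. Cut off $f_k$ in the same way at a much smaller scale. We obtain smooth divergence-free fields $v_k$ of class $c_k$ which vanish on a common flat disc $D$ and have norms arbitrarily close to $1$.

\medskip\noindent\underline{Step 3:} Stacking. Choose $n-1$ disjoint closed discs of some radius $\rho_0$ in the interior of $D$. For small $a>0$ put $d:=2a\operatorname{arcosh}(\rho_0/a)$, and consider the parallel surfaces $\Sigma_{kd}$, $k=1,\dots,n$. Over the $k$-th disc we replace $\Sigma_{kd}$ and $\Sigma_{(k+1)d}$ by a neck. In cylindrical coordinates centred between the two sheets, it is the catenoid $|x_3|=a\operatorname{arcosh}(\rho/a)$ for $\rho\leq\rho_0/2$. On $[\rho_0/2,\rho_0]$ this height differs from $d/2$ by $O(a)$ in $C^2$, and we interpolate between the two with a fixed cut-off. Catenoids are minimal, so each neck has Willmore energy $O(a^2)$. The result is a smooth, connected, embedded surface $\Sigma'$ of genus $ng$, and $\W(\Sigma')\to n\W(\Sigma)$ as $a\to0$.

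Define $v$ on the $k$-th sheet by $v\circ\Psi_s:=d\Psi_s(v_k)/J_s$ with $s=kd$, and put $v:=0$ on the necks. This field is divergence-free, and $\|v\|^2_{L^2(\Sigma')}\to\sum_k\|v_k\|^2_{L^2(\Sigma)}$. Its helicity is the left-hand side of (\ref{Esum}). Indeed, the terms with $k\neq l$ are given by Lemma \ref{LLink}, and those with $k=l$ by Theorem \ref{TFormula} on $\Sigma_{kd}$. This proves the first assertion.

\medskip\noindent\underline{Step 4:} Consequences. Letting $\epsilon\to0$ and then $n\to\infty$ gives the first inequality in
\[
C_*\geq\frac1{\vartheta\,\W(\Sigma)}>\frac{\cot(\vartheta/2)}{2\W(\Sigma)}=\frac{\Lambda(\Sigma)}{\W(\Sigma)}.
\]
This holds for every $\Sigma$ of positive genus, and $\Lambda=0$ in genus zero. So $C_*$ is not attained, and taking suprema gives the formula for $1/C_*$. The torus of revolution with radii $\sqrt2$ and $1$ has $\W=2\pi^2$. It has $\vartheta=\frac\pi2$ by Theorem \ref{TSpec}(c), applied to the reflection in its equatorial plane. Hence $1/C_*\leq\pi^3$.
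\end{proof}

\appendix
\section{Conformal embeddings with a prescribed marking}\label{SA}
The next lemma and the method of proof are due to Garsia \cite{Ga61}, see also R\"uedy \cite{R71}. The result is often quoted without the marking and the isotopy class. We need both, so we include the argument.

\begin{lem}\label{LGarsia}
Let $\Sigma$ be a smooth surface of genus $g\geq1$. Every smooth conformal structure on $\Sigma$ defines the same point of the Teichm\"uller space $\mathcal T$ as the structure induced by some smooth embedding isotopic to the inclusion.
\end{lem}

\begin{proof}
Let $h_0$ be the induced metric. We describe conformal structures by Beltrami coefficients $\mu$ relative to $h_0$, and write $p(\mu)\in\mathcal T$ for the corresponding point. We use two standard facts \cite{AB60,IT92}. First, $p$ is a submersion, and the cotangent space at $p(\mu)$ consists of the holomorphic quadratic differentials of the structure $\mu$. Second, $p(\mu_n)\to p(\mu)$ whenever $\mu_n\to\mu$ a.e.\ and $\sup_n\|\mu_n\|_\infty<1$.

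Let $\mu_0$ be the given structure. We may assume that $O:=\{\mu_0\neq0\}$ is not empty. A non-zero holomorphic quadratic differential cannot vanish on a disc. So there are smooth $\nu_j$, $1\leq j\leq\dim_\R\mathcal T$, supported in a closed disc in $O$, such that with $\mu_s:=\mu_0+\sum_js_j\nu_j$ the map $s\mapsto p(\mu_s)$ is a homeomorphism from a small closed ball $\mathcal B$ about $0$ onto a neighbourhood of $p(\mu_0)$. We take $\mathcal B$ so small that $\{\mu_s\neq0\}=O$ for all $s\in\mathcal B$. Pointwise, $\mu_s$ is represented by a metric $h_0+\alpha_s\otimes\alpha_s$. The covector $\alpha_s$ is bounded, is determined up to sign, and is non-zero exactly on $O$.

Let $\epsilon>0$. Choose finitely many disjoint closed coordinate discs $D_i$ which fill $O$ up to area $\epsilon$. We take them so small that a continuous branch of $\alpha_s$ on $D_i\times\mathcal B$ differs by less than $\epsilon$ from $dl_{i,s}$. Here $l_{i,s}$ is the linear function of the coordinates whose differential is $\alpha_s$ at the centre of $D_i$. Let $0\leq\chi_i\leq1$ be smooth cut-offs supported in $D_i$, equal to $1$ on $D_i$ except on sets of total area at most $\epsilon$. Let $\zeta$ be smooth and periodic with $|\zeta'|\leq1$, and with $|\zeta'|=1$ except on two intervals which make up a fraction $\epsilon$ of a period. Put
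\[
u_s:=\frac1k\sum_i\chi_i\,\zeta(k\,l_{i,s}),\qquad F_s(x):=x+u_s(x)\N(x).
\]
For large $k$, each $F_s$ is a smooth embedding isotopic to the inclusion. It induces the metric
\[
h_0+\sum_i\chi_i^2\,\zeta'(k\,l_{i,s})^2\,dl_{i,s}\otimes dl_{i,s}+O(1/k).
\]
For $k$ large in terms of $\epsilon$, this metric has dilatation bounded independently of $\epsilon$ and $s$. It is within $O(\epsilon)$ of $h_0+\alpha_s\otimes\alpha_s$ outside a set of area $O(\epsilon)$, uniformly in $s$. Let $\mu_s^\epsilon$ be its Beltrami coefficient.

If $\epsilon_n\to0$ and $s_n\to s$, then $\mu^{\epsilon_n}_{s_n}\to\mu_s$ in measure. By the second fact, applied to subsequences, the continuous maps $s\mapsto p(\mu_s^\epsilon)$ therefore converge uniformly on $\mathcal B$ to $s\mapsto p(\mu_s)$. For small $\epsilon$ they have non-zero Brouwer degree at $p(\mu_0)$, so $p(\mu^\epsilon_s)=p(\mu_0)$ for some $s$.
\end{proof}

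\end{document}
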